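\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Per}{{\rm Per}}
\newcommand{\Con}{{\rm CON}}
\newcommand{\Bad}{{\rm BAD}}
\newcommand{\zz}{\mathfrak z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Block averaging of the Ising model:\\ loss of the Gibbs property at every temperature below critical}
\author{Claude}
\date{Autonomous unpublished manuscript}
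\maketitle

\begin{abstract}
The block averaging transformation replaces the Ising spins in each cube of side $b$ by their sum. Van Enter, Fern\'andez and Sokal proved that the resulting field is not a Gibbs field when $b$ is even and the temperature is sufficiently low, depending on $b$. We prove that this failure extends up to the critical point. In every dimension $d\ge2$, at every $\beta>\beta_c$, in every magnetic field and for every sufficiently large $b$, the block averaged field is not Gibbsian. Together with a theorem of Bertini, Cirillo and Olivieri, this shows that in the plane the threshold for the existence of a renormalized Hamiltonian on large blocks is exactly the critical temperature.

The proof uses no low temperature expansion. We prescribe block sums that force the hidden spins to form a crystal of small Wulff droplets, which has two possible orientations in each planar layer. We then resample the spins in a sparse family of cubes, and show that the resulting changes of free energy fail to add up, however far apart the cubes may be.
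\end{abstract}

\subsection*{Glossary of notation}
The symbols used most often are collected here, with the places where they are defined.
\begin{center}
\begin{tabular}{lll}
$Q_x$, $M_x$, $T_b$ & a block, its spin sum, block averaging & Definition \ref{defblock}\\
$U$, $g_h$ & a fixed cube of $2^d$ blocks, the conditional law in it & Definition \ref{defkernel}\\
$X(A)$ & the mass of minus phase in a box $A$ & Section \ref{secnot}\\
$\Per$ & perimeter weighted by the surface tension & Section \ref{secldp}\\
$v$, $I$, $\Theta$ & droplet volume, perimeter and cost, per block & Section \ref{secpattern}\\
$\omega^*$ & the point of discontinuity & Section \ref{secpattern}\\
$V_z$ & the cube of side $1/2$ about a vertex $z$ & Section \ref{secpattern}\\
$D$, $n$, $\Phi$ & a cell, its number of active blocks, its released blocks & Section \ref{secpattern}\\
$\zz(A)$ & the chessboard weight of an event & Section \ref{secchess}\\
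$\cC_S$ & the constraint, released in the cubes indexed by $S$ & Section \ref{secrelease}
\end{tabular}
\end{center}

\section{Introduction}
An observer who cannot resolve the single spins of a magnet, but who can measure the total spin in each of an array of large cubes, sees a new random field. Is this field again a magnet, with a Hamiltonian of its own? The renormalization group, regarded as a map on Hamiltonians, presupposes that it is. Griffiths and Pearce \cite{GP} and Israel \cite{Is} discovered that the answer can be negative. When the observed variables are held at special values, the hidden spins may have long range order, and they can then carry information between arbitrarily distant observations.

This article determines a range of temperatures, optimal in the plane, in which this happens for block averaging. We begin with the definitions needed to state the results.

\begin{definition}
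Let $d\ge2$, $\beta>0$ and $h\in\R$. The Ising model in a finite set $\Lambda\subset\Z^d$ with boundary condition $\xi$ is the law $\mu^\xi_{\Lambda,h}$ on configurations $\sigma\in\{-1,1\}^{\Z^d}$ that equal $\xi$ off $\Lambda$, with weights proportional to
$$
\exp\Big\{\beta\sum_{i\sim j}\sigma_i\sigma_j+h\sum_{i\in\Lambda}\sigma_i\Big\}.
$$
The first sum is over nearest-neighbour edges that meet $\Lambda$. A Gibbs measure for $(\beta,h)$ is a law on $\{-1,1\}^{\Z^d}$ having these conditional distributions. We write $m^*=m^*(\beta)$ for the spontaneous magnetization and $\beta_c=\inf\{\beta:m^*(\beta)>0\}$.
\end{definition}

\begin{definition}\label{defblock}
Let $b\ge2$ be an integer. Place the spin $\sigma_i$ at the point $b^{-1}\big(i+(\frac12,\dots,\frac12)\big)\in\R^d$. For $x\in\Z^d$, the {\it block} $Q_x=x+[0,1]^d$ then contains $b^d$ spins. Their sum $M_x$ lies in $\cS_b=\{-b^d,-b^d+2,\dots,b^d\}$. If $\mu$ is a law on spin configurations, $T_b\mu$ denotes the law of $(M_x)_{x\in\Z^d}$ on $\Omega=\cS_b^{\Z^d}$. We give $\Omega$ the product topology.
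\end{definition}

\begin{definition}
A law on $\Omega$ is {\it quasilocal} if, for each finite $\Delta\subset\Z^d$, the conditional law of $\omega_\Delta$ given $\omega_{\Delta^c}$ has a version that is continuous in $\omega$. It is {\it Gibbsian} if it is a Gibbs measure for a potential $(\Psi_A)$ such that $\sum_{A\ni x}\|\Psi_A\|_\infty<\infty$ for each $x$.
\end{definition}
Gibbsian laws are quasilocal, so a failure of quasilocality excludes every such potential, whatever its range.

Van Enter, Fern\'andez and Sokal \cite[Section 4.3.5]{EFS} proved that $T_b\mu$ is not quasilocal, for any $h$, if $b$ is even and $\beta$ exceeds a threshold that depends on $d$ and $b$. In the other direction, Bertini, Cirillo and Olivieri \cite[Theorem 1.1]{BCO1} proved that $T_b\mu$ is Gibbsian for all large $b$ when $d=2$, $\beta<\beta_c$ and $h$ is arbitrary. For $d=2$, $\beta>\beta_c$ and $h\ne0$, they later constructed a renormalized potential that converges almost surely \cite{BCO2}. Whether the Gibbs property itself fails throughout the region $\beta>\beta_c$ has, to our knowledge, remained open in every dimension. Our main result is that it does.

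\begin{theorem}\label{thmmain}
Let $d\ge2$ and $\beta>\beta_c$. There is $b_0=b_0(d,\beta)$ with the following property. For each $b\ge b_0$, each $h\in\R$ and each Gibbs measure $\mu$ for $(\beta,h)$, the law $T_b\mu$ is not quasilocal, and hence is not Gibbsian.

More precisely, there are a cube $U$ of $2^d$ sites and a periodic $\omega^*\in\Omega$, neither depending on $h$ or $\mu$, such that no version of the conditional law of $\omega_U$ given $\omega_{U^c}$ is continuous at $\omega^*$.
\end{theorem}

Combining this with \cite[Theorem 1.1]{BCO1} locates the transition in the plane.

\begin{cor}
Let $d=2$, $\beta\ne\beta_c$ and $h\in\R$, and let $\mu$ be a Gibbs measure for $(\beta,h)$. For all sufficiently large $b$, the law $T_b\mu$ is Gibbsian if and only if $\beta<\beta_c$.
\end{cor}

Applying block averaging $k$ times gives $T_{b^k}$. So when $\beta>\beta_c$, the iterates of any fixed $T_b$, with $b$ odd or even, are all non-Gibbsian from some step onwards. This is unlike decimation, for which Martinelli and Olivieri \cite{MO} showed that enlarging the scale can restore the Gibbs property.

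The discontinuity is large. To measure it we use boundary conditions for which the conditional law is unambiguous.

\begin{definition}\label{defkernel}
Let $U=\{0,1\}\times\{2,3\}\times\{0,1\}^{d-2}$. Let $\Omega_+$ be the set of $\omega\in\Omega$ such that $\omega_x=b^d$ for all but finitely many $x$. Given $\omega\in\Omega_+$, take a cube of blocks $\Lambda$ that contains $U$ and these exceptional $x$. We write $g_h(\cdot\mid\omega)$ for the law of $(M_x)_{x\in U}$ under $\mu^+_{\Lambda,h}$ given that $M_x=\omega_x$ for all $x\in\Lambda\setminus U$. This does not depend on $\Lambda$, because $M_x=b^d$ forces every spin in $Q_x$ to be $+1$.
\end{definition}

\begin{theorem}\label{thmjump}
Let $d\ge2$ and $\beta>\beta_c$. For $R\ge3$, let $\Omega_+^R$ be the set of $\omega\in\Omega_+$ that agree with $\omega^*$ on $[-R,R]^d\setminus U$. There is $c=c(d,\beta)>0$ such that, for all $b\ge b_0$ and all $R$,
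$$
\sup_{\omega\in\Omega_+^R}g_0(\omega^*_U\mid\omega)\ \ge\ e^{c\,b^{d-1}}\inf_{\omega\in\Omega_+^R}g_0(\omega^*_U\mid\omega).
$$
\end{theorem}

On the coexistence line, the block sums need not be recorded exactly. A number of levels that does not grow with $b$ is enough.

\begin{theorem}\label{thmcoarse}
Let $d\ge2$ and $\beta>\beta_c$. There is $\delta>0$ such that the following holds for all large $b$. Let $f$ be a function on $\cS_b$ whose level sets have diameter at most $\delta b^d$, and let $\mu$ be a translation invariant Gibbs measure for $(\beta,0)$. Then the law of $(f(M_x))_{x\in\Z^d}$ is not quasilocal.
\end{theorem}

These results say nothing about $\beta=\beta_c$, about a single step with small blocks at temperatures near critical, or about the majority rule.

\subsection{Relation to earlier methods}
The proof in \cite{EFS} sets every block sum to zero. The hidden spins then have striped ground states, a low temperature contour argument shows that these persist, and one of them is selected by a boundary condition for the block sums. Near $\beta_c$ the microscopic ground states are no guide. In their place we use the large deviation principle behind the Wulff construction \cite{Bo1,CP,Ce}, in which $b^{d-1}$ plays the part of a large inverse temperature. That principle concerns a bounded number of blocks. We pass to arbitrarily many by the chessboard estimate \cite{FILS}.

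We do not construct boundary conditions that select a phase. Instead we compare free energies. The use of large deviation costs to detect non-Gibbsianness has precedents in \cite{Sc} and \cite[Sections 4.4 and 4.5]{EFS}. Two further devices have counterparts in Hammond's study of a single planar droplet \cite{Ha}: part of a heavily conditioned configuration is resampled in such a way that the main costs cancel, and a local modification converts an approximate volume constraint into an exact one.

\subsection{An overview of the argument}
This discussion is informal and is not used later. Suppose that every block sum is set a little below $m^*b^d$, so that each block must contain a small volume $v$ of minus phase. Surface energy is a strictly concave function of volume. It is therefore best for the $2^d$ blocks about a vertex to pool their minus phase in a single Wulff droplet. This conclusion needs no knowledge of the surface tension beyond its symmetries, whereas the optimal way to half fill a cube does.

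Write $\Theta$ for the cost of such a droplet per block. In the plane, the optimal arrangements correspond to tilings of the blocks by $2\times2$ squares. These tilings are not rigid, since rows of squares can slide. We therefore leave one block in each $3\times3$ square almost free of minus phase, and call it a hole. The eight blocks about a hole can be divided among droplets in only two ways:
\begin{equation}\label{eqpinwheel}
\begin{array}{|c|c|c|}\hline 1&1&2\\ \hline 4&&2\\ \hline 4&3&3\\ \hline\end{array}
\qquad\qquad
\begin{array}{|c|c|c|}\hline 4&1&1\\ \hline 4&&2\\ \hline 3&3&2\\ \hline\end{array}
\end{equation}
Here equal digits share a droplet, whose other half lies in the adjacent $3\times3$ square. Adjacent squares must turn in opposite senses, like meshed gears. So there are exactly two tilings, and any boundary between them is costly. In higher dimensions the same holds in each planar layer.

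Now remove the constraint in the $2^d$ blocks about a vertex, and resample the spins there. If a droplet was centred at that vertex, it disappears, and the free energy falls by about $2^d\Theta$. In the other tiling, the operation leaves incomplete droplets behind, and the gain is smaller.

If $T_b\mu$ were quasilocal, the gains from well separated cubes would be almost equal and would almost add. We show that they do not. For one sparse family of cubes the gain per cube is nearly $2^d\Theta$. For another, in which neighbouring cubes favour opposite tilings, it is smaller by a fixed multiple of $\Theta$.

There is one point that needs care. The separation of the cubes has to tend to infinity at fixed $b$, so an error of $o(b^{d-1})$ for each block of the system would be fatal. In our estimates the unaltered blocks cancel exactly, and errors are incurred only at the altered ones.

\subsection{The structure of the paper}
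Section \ref{sectools} fixes notation, states the results that we quote and defines $\omega^*$. Section \ref{secgeom} proves a deterministic bound on perimeters, which Section \ref{secweights} turns into bounds on probabilities. The two families of cubes are treated in Sections \ref{secrelease} and \ref{secfrust}. The theorems are deduced in Section \ref{secproofs}.

\section{Notation and tools}\label{sectools}
\subsection{Notation}\label{secnot}
Fix $d\ge2$ and $\beta>\beta_c$. Until Section \ref{secproofs} we take $h=0$ and omit it from the notation. Constants $c,C>0$ depend only on $d$ and $\beta$ and may change from line to line. We identify a set of blocks with its index set, with its union, or with the spins that it contains, as convenient. A {\it vertex} is a point of $\Z^d\subset\R^d$. Each vertex is a corner of $2^d$ blocks.

A {\it box} is a product of compact intervals. The {\it mass} of a box $A$ is
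$$
X(A)=b^{-d}\sum_{i\text{ placed in }A}\frac{m^*-\sigma_i}{2m^*}.
$$
It measures the volume of minus phase in $A$. No spin lies on a face of a block, so $X(A)=\sum_xX(A\cap Q_x)$. Note that $X(Q_x)=(m^*-b^{-d}M_x)/(2m^*)$.

If $\Lambda$ is a cube of $\ell^d$ blocks, a change of boundary condition affects at most $C(\ell b)^{d-1}$ edges. Thus, for every event $A$ depending on the spins in $\Lambda$,
\begin{equation}\label{eqbc}
e^{-C(\ell b)^{d-1}}\mu^+_\Lambda(A)\le\mu^\xi_\Lambda(A)\le e^{C(\ell b)^{d-1}}\mu^+_\Lambda(A).
\end{equation}
The same holds if $\mu_\Lambda^\xi$ is replaced by the model in $\Lambda$ with periodic boundary conditions, or by a Gibbs measure for $(\beta,0)$.

\subsection{Surface tension and large deviations}\label{secldp}
For $\beta>\beta_c$, the surface tension extends to a norm $\tau$ on $\R^d$ that is invariant under the coordinate reflections; see \cite{Ce}. Let $\bar\tau$ be its maximum on the unit sphere. For a set $E$ of finite perimeter and an open set $O$, put
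$$
\Per(E;O)=\int_{\partial^*E\cap O}\tau(\nu_E)\,d\mathcal H^{d-1},\qquad \Per(E)=\Per(E;\R^d),
$$
where $\partial^*E$ is the reduced boundary and $\nu_E$ the unit normal. We write $|E|$ for volume and $A^\circ$ for the interior of $A$. Standard facts on such sets, including the relative isoperimetric inequality, can be found in \cite{Ma}.

Let $W$ be the Wulff shape of $\tau$, centred at the origin and of unit volume. It is a convex body, symmetric under the coordinate reflections. With $w=\Per(W)$ and $\alpha=1-1/d$, the Wulff inequality \cite{FM} states that
\begin{equation}\label{eqwulff}
\Per(E)\ge w|E|^\alpha\qquad\text{for bounded }E.
\end{equation}

We use the large deviation principle for the magnetization profile only through its finite-dimensional projections.

\begin{theorem}[\cite{CP,Ce,Bo2,Bo3}]\label{thmldp}
Let $\Lambda$ be a fixed cube of blocks and let $A_1,\dots,A_k\subset\Lambda$ be fixed boxes. As $b\to\infty$, the law of $(X(A_1),\dots,X(A_k))$ under $\mu^+_\Lambda$ satisfies the large deviation principle with speed $b^{d-1}$ and rate function
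$$
(a_1,\dots,a_k)\longmapsto\inf\big\{\Per(E):E\subset\Lambda,\ |E\cap A_j|=a_j\text{ for all }j\big\},
$$
where the infimum of the empty set is $+\infty$.
\end{theorem}
The principle is proved in \cite{CP} for $d\ge3$, and \cite{Ce} treats all $d\ge2$. Those works impose two conditions on the temperature, which Bodineau \cite{Bo2,Bo3} verified for all $\beta>\beta_c$.

\subsection{The pattern of constraints}\label{secpattern}
\begin{definition}
The block $Q_x$ is a {\it hole} if $x_1\equiv x_2\equiv1\pmod3$, and is {\it active} otherwise. For a small parameter $v>0$, set $v_x=v$ for active blocks and $v_x=0$ for holes. Put
$$
I=2^{-d}w(2^dv)^\alpha,\qquad\Theta=I\,b^{d-1}.
$$
\end{definition}
The pattern of holes is preserved by the translations in $3\Z^d$, and by reflection in any hyperplane $\{u\in\R^d:u_j=t\}$ with $t\in\frac32\Z$. These maps also preserve the positions of the spins.

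We always choose $v$ small first, and then $b$ large. The symbol $o(I)$ denotes a quantity whose ratio to $I$ tends to zero as $v\to0$, uniformly in all sets and configurations. In particular, $v$, $v\log(1/v)$ and $v^{2\alpha}$ are $o(I)$.

\begin{definition}
A pair of non-empty sets $\cM_0,\cM_v\subset\cS_b$ is {\it admissible} if, for every $x$,
\begin{equation}\label{eqwindow}
M_x\in\cM_{v_x}\quad\text{implies}\quad v_x+\tfrac12v^2\le X(Q_x)\le v_x+\tfrac32v^2.
\end{equation}
Given such a pair, we say that the block $Q_x$ {\it complies} if $M_x\in\cM_{v_x}$. We define $\omega^*_x$ to be the largest element of $\cS_b$ not exceeding $m^*(1-2v_x-2v^2)b^d$.
\end{definition}
For large $b$, the two values of $\omega^*$ form an admissible pair of singletons. This is the case needed for Theorems \ref{thmmain} and \ref{thmjump}. All estimates below hold uniformly over admissible pairs.

For a vertex $z$, let $V_z=z+[-\frac14,\frac14]^d$. A {\it cell} is a translate $D_y=3y+D$, with $y\in\Z^d$, of the cube $D=[0,6]^d$. Each cell has $n=32\cdot6^{d-2}$ active blocks. We will often single out a set $\Phi$ of active blocks of a cell on which no constraint is imposed. These blocks are called {\it released}.

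\begin{definition}\label{defgood}
Let $\eps\in(0,1/10]$. A corner $z$ of a block $Q_x$ is {\it full} if $X(Q_x\cap V_z)>(1-\eps)v$, and {\it empty} if $X(Q_x\cap V_z)<2\eps v$. A cell with released set $\Phi$ is {\it $\eps$-good} if
\begin{itemize}
\item each of its active blocks outside $\Phi$ has one full corner, the other corners being empty;
\item all corners of its holes and released blocks are empty;
\item a vertex that is a full corner of one of its blocks is a full corner of each of its blocks containing that vertex.
\end{itemize}
Otherwise it is {\it $\eps$-bad}. The same terms apply to a set $E\subset\R^d$, with $|E\cap A|$ in place of $X(A)$.

We write $\Con(\Phi)$ for the event that all blocks of $D$ outside $\Phi$ comply, and $\Bad_\eps(\Phi)$ for the event that $\Con(\Phi)$ occurs and $D$ is $\eps$-bad.
\end{definition}
Being good is an open condition on finitely many masses, so being bad is a closed one.

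\subsection{The chessboard estimate}\label{secchess}
Let $K$ be the least even integer exceeding $1/v$. We write $\PP$ for the Ising model on a torus of side $\ell$ blocks, where $\ell$ is always a multiple of $12K$. The cells $6t+D$ tile the torus. If an event $A$ depends on the spins in $D$, let $\theta_tA$ be its image in $6t+D$ under successive reflections in the faces of these cells. Define
$$
\zz(A)=\PP\Big(\bigcap_t\theta_tA\Big)^{(6/\ell)^d}.
$$
The nearest-neighbour ferromagnet is reflection positive for hyperplanes that bisect edges. The chessboard estimate (\cite{FILS}; see also \cite[Chapter 10]{FV}) therefore gives
\begin{equation}\label{eqchess}
\PP\Big(\bigcap_t\theta_tA_t\Big)\le\prod_t\zz(A_t)
\end{equation}
for any events $A_t$ depending on the spins in $D$. By translation invariance, it applies to each of the $2^d$ tilings $\{D_y:y\equiv y^0\bmod 2\}$.

\section{The perimeter needed in a cell}\label{secgeom}
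The aim of this section is the following deterministic bound.

\begin{prop}\label{propgeom}
For each $\eps\in(0,1/10]$ there is $c(\eps)>0$ such that the following holds for all small enough $v$. Let $\Phi$ be a set of active blocks of $D$. Let $E$ be a set of finite perimeter with $v_x\le|E\cap Q_x|\le v_x+2v^2$ for each block $Q_x$ of $D$ outside $\Phi$. Then
$$
\Per(E;D^\circ)\ge(n-|\Phi|)I-o(I).
$$
If moreover $D$ is $\eps$-bad for $E$, then $\Per(E;D^\circ)\ge\big(n-|\Phi|+2c(\eps)\big)I$.
\end{prop}

We will cut $E$ along a grid and apply (\ref{eqwulff}) to each piece. The cuts add perimeter of the order of the volume, which is negligible beside $I$.

\begin{lemma}\label{lemcut}
Let $v$ be small. Let $A$ be a block, or the union of two blocks that share a face. Let $E\subset A$ have finite perimeter and have volume at most $v+2v^2$ in each block.
\begin{enumerate}
\item[(a)] In all cases, $\Per(E;A^\circ)\ge v^{-1}|E|\,I-o(I)$.
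\item[(b)] If $A$ is a single block with no full corner, and $|E|\ge v$, then $\Per(E;A^\circ)\ge(1+\eps/d)I-o(I)$.
\item[(c)] If $A$ consists of two blocks, and a common corner $z$ is full for one and empty for the other, then $\Per(E;A^\circ)\ge\big(v^{-1}|E|+\frac1{3d}\big)I-o(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reflect $E$ in the faces of $A$ to obtain a set $\hat E$ in a flat torus made of $2^d$ copies of $A$. Reflection creates no boundary on the mirrors and preserves $\tau$. Hence $\Per(\hat E)=2^d\Per(E;A^\circ)$ and $|\hat E|=2^d|E|$.

Divide this torus into cubes of side $1/4$ by a uniformly translated grid. By Fubini's theorem, the expected area of the part of the grid that lies in $\hat E$ is $4d|\hat E|$. Call the intersections of $\hat E$ with the grid cubes {\it pieces}. For some position of the grid, the perimeters of the pieces sum to at most $\Per(\hat E)+8d\bar\tau|\hat E|$. By (\ref{eqwulff}),
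\begin{equation}\label{eqcharge}
\Per(E;A^\circ)\ge2^{-d}\sum_{\text{pieces }F}w|F|^{\alpha}-Cv.
\end{equation}
The definition of $I$ gives, for $s>0$,
\begin{equation}\label{eqrate}
|F|\le s\,2^dv\quad\text{implies}\quad w|F|^\alpha\ge s^{-1/d}\,\frac Iv\,|F|.
\end{equation}
A grid cube meets at most $2^d$ blocks. If it contains a vertex $z'$, it lies in $V_{z'}$. If it contains no vertex, it meets at most $2^{d-1}$ blocks, so its piece satisfies the hypothesis of (\ref{eqrate}) with $s=2/3$.

Every piece satisfies that hypothesis with $s=1+2v$, and (a) follows from (\ref{eqcharge}). In case (b), each $V_{z'}$ contains volume at most $2^d(1-\eps)v$ of $\hat E$. So $s=1-\eps$ is valid for every piece, and $(1-\eps)^{-1/d}\ge1+\eps/d$.

In case (c), the volume of $\hat E\cap V_z$ is at most $2^{d-1}(v+2v^2+2\eps v)\le\frac23\,2^dv$. A grid cube that meets $V_z$ contains no vertex other than $z$. So $s=2/3$ is valid for every piece that meets $V_z$ or one of its reflected images. These pieces have total volume at least $\frac9{10}2^dv$. Since $\frac9{10}\big((3/2)^{1/d}-1\big)\ge\frac1{3d}$, we obtain (c).
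\end{proof}

\begin{proof}[Proof of Proposition \ref{propgeom}]
Perimeter is additive over disjoint open sets. Applying Lemma \ref{lemcut}(a) to each active block outside $\Phi$ gives the first bound. We now list four circumstances, in each of which this bound improves by at least a positive multiple of $I$, the multiple not depending on $v$.
\begin{enumerate}
\item A released block contains volume more than $1/2$ of $E$. A hole contains volume at most $2v^2$, so the relative isoperimetric inequality in $D$ gives $\Per(E;D^\circ)\ge c$. This exceeds $(n+1)I$ for small $v$.
\item A released block contains volume in $[\eps v,1/2]$. By the relative isoperimetric inequality, that block contributes a further $c(\eps v)^\alpha\ge c'\eps^\alpha I$.
\item An active block outside $\Phi$ has no full corner. We use Lemma \ref{lemcut}(b) for this block.
\item None of the above occurs, and two blocks of $D$ that share a face have a common corner which is full for one and empty for the other. All blocks of $D$ then contain volume at most $v+2v^2$, and we use Lemma \ref{lemcut}(c) for this pair.
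\end{enumerate}
It remains to check that $D$ is $\eps$-good if none of the four occurs. Take $2v<\eps$. Holes and released blocks then contain volume less than $\eps v$, so their corners are empty. Every other block has a full corner, which leaves less than $\eps v+2v^2<2\eps v$ for its other corners. Finally, the blocks of $D$ that contain a given vertex are connected through shared faces. So the absence of the fourth circumstance gives the last condition of Definition \ref{defgood}.
\end{proof}

\section{From perimeters to chessboard weights}\label{secweights}
\begin{prop}\label{propweights}
There is $\eta=\eta(v)>0$, tending to zero as $v\to0$, with the following property. Let $\eps\in(0,1/10]$, let $v$ be small enough, and let $b$ be large enough. Then, for all torus sizes and all $\Phi$,
\begin{align}
\zz_0:=\zz(\Con(\emptyset))&\ge\exp\{-(n+\eta)\Theta\},\label{eqzlow}\\
\zz(\Con(\Phi))&\le\exp\{-(n-|\Phi|-\eta)\Theta\},\label{eqzup}\\
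\zz(\Bad_\eps(\Phi))&\le\exp\{-(n-|\Phi|+c(\eps))\Theta\}.\label{eqzbad}
\end{align}
\end{prop}

\begin{proof}
{\bf Reduction to a fixed cube.}
Let $\Lambda=[0,6K]^d$. For an event $A$ in $D$, let $\tilde A$ be the intersection of the events $\theta_tA$ over the $K^d$ cells that tile $\Lambda$. Tile the torus by translates of $\Lambda$. Condition in turn on the exterior of each translate and use (\ref{eqbc}). Since $K$ is even and $K>1/v$, this gives
\begin{equation}\label{eqreduce}
\big|\log\zz(A)-K^{-d}\log\mu^+_\Lambda(\tilde A)\big|\le CK^{-1}b^{d-1}\le Cv\,b^{d-1}
\end{equation}
for non-empty $A$, whatever the size of the torus.

\step{The upper bounds.}
By (\ref{eqwindow}), each of the events $\Con(\Phi)$ and $\Bad_\eps(\Phi)$ implies a closed condition on finitely many masses, namely the corresponding hypothesis of Proposition \ref{propgeom}. If $E\subset\Lambda$ meets the reflected condition in each of the $K^d$ cells, then $\Per(E)$ is at least $K^d$ times the bound in that proposition. The upper bound in Theorem \ref{thmldp} and (\ref{eqreduce}) now give (\ref{eqzup}) and (\ref{eqzbad}). There are only finitely many $\Phi$, so one threshold for $b$ serves for all of them.

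\step{An approximate realization of the constraints.}
Let $Z\subset\Z^2$ consist of the points $(3a\pm1,3a')$ with $a+a'$ even and the points $(3a,3a'\pm1)$ with $a+a'$ odd. In the planar pattern, every active square has exactly one corner in $Z$ and no hole has any. This is one of the two tilings described at (\ref{eqpinwheel}). Let $E_0$ be the part of $\Lambda$ covered by the droplets
$$
z+(2^dv)^{1/d}W,\qquad z\in Z\times(2\Z+1)^{d-2}.
$$
For small $v$, the droplet centred at $z$ lies in $V_z$. By the symmetry of $W$, we have $|E_0\cap Q_x|=v_x$ for each block of $\Lambda$. Also $\Per(E_0)\le K^dnI+CK^{d-1}$.

Let $R_x$ be the cube of volume $4v^2$ concentric with $Q_x$. It is disjoint from $E_0$. Let $N$ be the event that
$$
|X(Q_x)-v_x|<v^2/4\quad\text{and}\quad X(R_x)<v^2\qquad\text{for all blocks $Q_x$ of $\Lambda$}.
$$
The lower bound in Theorem \ref{thmldp} gives, for large $b$,
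\begin{equation}\label{eqN}
\mu^+_\Lambda(N)\ge\exp\{-K^d(nI+Cv)b^{d-1}\}.
\end{equation}

\step{Meeting the constraints exactly.}
Fix a target value in each of $\cM_0$ and $\cM_v$, and take $\sigma\in N$. To bring $M_x$ to its target we must, by (\ref{eqwindow}), raise $X(Q_x)$ by an amount between $v^2/4$ and $7v^2/4$. Reverse the spins of $R_x$ one at a time, in lexicographic order. Reversing all of them would raise $X(Q_x)$ by
$$
\frac1{m^*b^d}\sum_{i\text{ placed in }R_x}\sigma_i=|R_x|-2X(R_x)+O(1/b)\ge2v^2-O(1/b).
$$
Each reversal changes $M_x$ by $\pm2$. So for large $b$ the target is attained at some stage, and we stop at the first such stage. Doing this in every block produces a configuration in which all blocks of $\Lambda$ comply.

The reversed set in a block meets each lattice line in an interval, so its edge boundary has at most $Cv^{2\alpha}b^{d-1}$ edges. Thus the weight of the configuration falls by a factor of at most $\exp\{CK^dv^{2\alpha}b^{d-1}\}$. The input is determined by the output and the number of reversals in each block. So each output has at most $(b^d+1)^{(6K)^d}$ preimages, a number which is polynomial in $b$. Since $v^{2\alpha}=o(I)$, these facts together with (\ref{eqN}) and (\ref{eqreduce}) prove (\ref{eqzlow}).
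\end{proof}

\section{The gain from releasing whole droplets}\label{secrelease}
Let $L\ge9$ be odd, let $q$ be a multiple of $4K$, and take the torus of side $\ell=3Lq$. Set
$$
\cK=\{0,\dots,q-1\}^d,\qquad J=q^d,\qquad U_k=U+3Lk\quad(k\in\cK).
$$
The blocks of $U$ are the $2^d$ blocks about the vertex $z_*=(1,3,1,\dots,1)$. They are all active and lie in $D$. For $S\subset\cK$, let $\cC_S$ be the event that every block of the torus outside $\bigcup_{k\in S}U_k$ complies. Since the pattern is invariant under the reflections $\theta_t$,
\begin{equation}\label{eqexact}
\PP(\cC_\emptyset)=\zz_0^{(\ell/6)^d}.
\end{equation}
It is this identity that makes the unaltered cells cancel.

\begin{prop}\label{proprelease}
Let $\eps\in(0,1/10]$, let $v$ be small enough, and let $b$ be large enough. Then for all $L$ and $q$ there is $S\subset\cK$ with $|S|\ge2^{-d-1}J$ and
$$
\frac{\PP(\cC_\emptyset)}{\PP(\cC_S)}\le2^{d+1+J}\exp\{-2^d(1-2\eps)\Theta|S|\}.
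$$
\end{prop}

\subsection{The cost of a droplet under any boundary condition}
We know little about the spins that surround a released cube. So we need a bound on the probability of a droplet that is uniform in the boundary condition. The event in question is not monotone, but a weak magnetic field lets us separate it into an increasing part and a decreasing part. Write
$$
a=(1-\eps)2^dv,\qquad G=\{X(V_{z_*})\ge a\}.
$$

\begin{lemma}\label{lemuniform}
Let $v$ be small enough and $b$ large enough. For every boundary condition $\xi$,
$$
\mu^\xi_U\big(G\cap\{X(U)\le2^{d+1}v\}\big)\le\exp\{-2^d(1-2\eps)\Theta\}.
$$
\end{lemma}

\begin{proof}
Put $\lambda=3\bar\tau\log(2/v)$ and $\varphi=\exp\{-\lambda b^{d-1}X(U)\}$. The measure $\mu^{\xi,\lambda}$ obtained by tilting $\mu_U^\xi$ by $\varphi$ is an Ising measure in the uniform field $\lambda/(2m^*b)$. The function $\varphi$ is increasing and the event $G$ is decreasing. By monotonicity in the boundary condition, the probability in the lemma is at most
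\begin{equation}\label{eqtilt}
e^{2^{d+1}\lambda vb^{d-1}}\,\mu^\xi_U(\varphi)\,\mu^{\xi,\lambda}(G)\ \le\ e^{2^{d+1}\lambda vb^{d-1}}\,\mu^+_U(\varphi)\,\mu^{-,\lambda}(G).
\end{equation}
Theorem \ref{thmldp} and Varadhan's lemma give $b^{1-d}\log\mu^+_U(\varphi)\to0$ as $b\to\infty$. After a global spin flip they also give
\begin{equation}\label{eqvaradhan}
\limsup_{b\to\infty}b^{1-d}\log\mu^{-,\lambda}(G)\le\inf_F\cE(F)-\inf_{F:\,|V_{z_*}\setminus F|\ge a}\cE(F).
\end{equation}
Here $F\subset U$ represents the plus phase, and $\cE(F)=\Per(F)+\lambda|U\setminus F|$.

Take $F$ of finite perimeter with $|V_{z_*}\setminus F|\ge a$. For $t\in[\frac14,1]$, let $B_t=z_*+[-t,t]^d$ and $u(t)=|B_t\setminus F|$. The function $u$ is Lipschitz, and $u'(t)=\mathcal H^{d-1}(\partial B_t\setminus F)$ for almost every $t$. If $2\bar\tau u'>\lambda u$ held almost everywhere, we would have
$$
u(1)\ge a\,e^{3\lambda/(8\bar\tau)}\ge2a/v>2^d=|U|,
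$$
which is impossible. So $2\bar\tau u'(t)\le\lambda u(t)$ on a set of positive measure. Moreover, for almost every $t$,
$$
\Per(F\cup B_t)+\Per(B_t\setminus F)\le\Per(F)+2\bar\tau u'(t).
$$
At a value of $t$ where both inequalities hold, (\ref{eqwulff}) gives
$$
\cE(F)\ge\cE(F\cup B_t)+\Per(B_t\setminus F)\ge\inf\cE+wa^\alpha.
$$
Thus the right side of (\ref{eqvaradhan}) is at most $-wa^\alpha\le-(1-\eps)2^dI$. Since $\lambda v=o(I)$, the lemma follows from (\ref{eqtilt}).
\end{proof}

\subsection{Proof of Proposition \ref{proprelease}}
\noindent{\bf A given cube contains a droplet with positive probability.}
Take $v$ so small that $\eta\le c(\eps)/2$. By (\ref{eqchess}), (\ref{eqexact}) and Proposition \ref{propweights}, for large $b$,
$$
\PP(D\text{ is $\eps$-bad}\mid\cC_\emptyset)\le\zz(\Bad_\eps(\emptyset))/\zz_0\le e^{-c(\eps)\Theta/2}\le1/2.
$$
Suppose that $D$ is $\eps$-good, with no block released. Consider the active block indexed by $(1,2,1,\dots,1)$. Its corners with second coordinate $2$ are also corners of a hole. So its full corner $z$ lies in $\{1,2\}\times\{3\}\times\{1,2\}^{d-2}$. All $2^d$ blocks about $z$ belong to $D$, whence $X(V_z)\ge a$.

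The $2^{d-1}$ possible values of $z$ include $z_*$. They are permuted transitively by the reflections in the hyperplanes $\{u_j=3/2\}$, $j\ne2$, which preserve both $\PP$ and $\cC_\emptyset$. Therefore $\PP(G\mid\cC_\emptyset)\ge2^{-d}$. The same bound holds for the translate $G_k$ of $G$ by $3Lk$.

\step{Choice of the cubes to be released.}
Given $\cC_\emptyset$, the expected number of $k$ for which $G_k$ occurs is at least $2^{-d}J$. So this number is at least $2^{-d-1}J$ with conditional probability at least $2^{-d-1}$. As $\cK$ has $2^J$ subsets, there is a deterministic $S$ with $|S|\ge2^{-d-1}J$ and
\begin{equation}\label{eqin}
\PP\Big(\cC_\emptyset\cap\bigcap_{k\in S}G_k\Big)\ge2^{-d-1-J}\,\PP(\cC_\emptyset).
\end{equation}

\step{Resampling and comparison.}
Condition on the spins outside $\bigcup_{k\in S}U_k$. They determine whether $\cC_S$ occurs, and given them the cubes $U_k$, $k\in S$, carry independent Ising models. If the blocks of $U_k$ comply, then $X(U_k)\le2^{d+1}v$. By Lemma \ref{lemuniform}, the left side of (\ref{eqin}) is therefore at most
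$$
\PP(\cC_S)\exp\{-2^d(1-2\eps)\Theta|S|\}.
$$
Comparing the two bounds proves the proposition. \qed

\section{The gain from releasing a frustrated family}\label{secfrust}
In this section, good and bad refer to $\eps=1/10$. Put $c_1=c(1/10)$ and $\kappa=2^{-d-3}c_1$.

\begin{prop}\label{propfrust}
Let $v$ be small enough and $b$ large enough. Then, for all $L$ and $q$ as in Section \ref{secrelease},
$$
\frac{\PP(\cC_\emptyset)}{\PP(\cC_\cK)}\ge\exp\big\{-\big(2^d(1+2\eta)-\kappa\big)\Theta J\big\}.
$$
\end{prop}

Throughout the proof, the released set $\Phi_y$ of a cell $D_y$ consists of its blocks that lie in $\bigcup_{k\in\cK}U_k$. Group the indices in $\cK$ into $J/2$ pairs $\{k,k+e_1\}$ with $k_1$ even. With $r=\lfloor L/3\rfloor$, attach to such a pair the planar rectangle of cell indices
$$
\Pi_k=Lk+\{-r,\dots,L+r\}\times\{-r,\dots,r\}\times\{0\}^{d-2}.
$$
These rectangles are disjoint on the torus. We call $Lk$ and $Lk+Le_1$ the {\it poles} of $\Pi_k$. The cells at the poles contain $U_k$ and $U_{k+e_1}$ respectively.

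\subsection{The two poles have opposite orientations}
\begin{lemma}\label{lemgear}
Every nearest-neighbour path in $\Pi_k$ between the poles contains an index $y$ for which $D_y$ is bad.
\end{lemma}

\begin{proof}
By translation we may take $k=0$. We work in the layer of blocks with $x_3=\dots=x_d=0$. For $p\in\Z^2$, the {\it ring} $p$ consists of the eight active blocks of this layer with $(x_1,x_2)\in3p+\{0,1,2\}^2$. Four of them share a face with the central hole, and we call them side blocks. We call the other four diagonal blocks. For $y\in\Pi_0$, the cell $D_y$ contains the four rings $(y_1,y_2)+\{0,1\}^2$.

Suppose that $D_y$ is good. Assign a vertex to each of its active blocks as follows. An unreleased block is assigned its full corner. A block of a released cube is assigned the centre of that cube. The assignment does not depend on which good cell containing the block is used. By Definition \ref{defgood}, it has this property:
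\begin{quote}
$(*)$ if a block of $D_y$ is assigned $z$, then every block of $D_y$ that contains $z$ is active and is assigned $z$.
\end{quote}

Consider a ring in a good cell. By $(*)$, a side block is not assigned a corner of the hole. So it shares its vertex with exactly one of the two diagonal blocks next to it. Two side blocks cannot be matched with the same diagonal block, since all of their common corners are corners of the hole. Hence either every side block is matched clockwise or every side block is matched anticlockwise, as in (\ref{eqpinwheel}). Set $\chi(p)=1$ in the first case and $\chi(p)=-1$ in the second.

If $p$ and $p'$ are adjacent rings in a good cell, their two touching side blocks are assigned the same vertex, by $(*)$. The direction along their common boundary that is clockwise for $p$ is anticlockwise for $p'$. Thus $\chi(p')=-\chi(p)$, and $(-1)^{p_1+p_2}\chi(p)$ is constant on the rings of a good cell. Cells with neighbouring indices have rings in common, so this quantity is constant along any path of good cells.

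If the cells at both poles are good, then $\chi(0,0)=\chi(L,0)$. Indeed, each of these rings contains a released side block, which determines $\chi$, and the two released cubes are translates by $3Le_1$. Since $L$ is odd, no path of good cells joins the poles.
\end{proof}

Call $Y\subset\Pi_k$ a {\it barrier} if it meets every nearest-neighbour path in $\Pi_k$ between the poles, and is connected when diagonal steps are allowed.

\begin{lemma}\label{lembarrier}
Each $\Pi_k$ contains a barrier all of whose cells are bad. The number of barriers in $\Pi_k$ of cardinality $j$ is at most $132^j$.
\end{lemma}

\begin{proof}
If the cell at a pole is bad, that pole is a barrier. Otherwise, Lemma \ref{lemgear} lets us choose a minimal set of bad indices that separates the poles. A minimal separating set in a rectangle of $\Z^2$ is connected when diagonal steps are allowed (see \cite{Ti}), so it is a barrier.

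A barrier $Y$ of cardinality $j$ contains a point $y$ of the segment between the poles, and lies within $\ell^\infty$-distance $j-1$ of $y$. We claim that $y$ is within $2j$ of a pole. If $j>r$ this is clear, as then $L/2\le2j$. If $j\le r$ and the claim failed, a path could follow the segment and pass round $y$ along the square of radius $j$, avoiding $Y$.

So there are at most $6j\le6^j$ choices for $y$. In a graph of degree at most $8$, at most $(8e)^j\le22^j$ connected sets of cardinality $j$ contain a given point.
\end{proof}

\subsection{Proof of Proposition \ref{propfrust}}
\noindent{\bf The weight of a family of barriers.}
Fix a barrier in each of the $J/2$ rectangles, and let $Y$ be their union. One of the $2^d$ tilings $\{D_y:y\equiv y^0\bmod2\}$ uses at least $2^{-d}|Y|$ indices from $Y$. We apply (\ref{eqchess}) to that tiling. The events that occur are reflections of events of the form $\Con(\Phi)$ and $\Bad_{1/10}(\Phi)$, with $|\Phi|=|\Phi_y|$.

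Take $v$ so small that $\eta\le c_1/2$. Proposition \ref{propweights} gives
$$
\zz(\Con(\Phi))\le\zz_0\,e^{(1+2\eta)|\Phi|\Theta},\qquad
\zz(\Bad_{1/10}(\Phi))\le\zz_0\,e^{(|\Phi|-c_1/2)\Theta}.
$$
When $\Phi=\emptyset$, the first of these holds by the definition of $\zz_0$. The numbers $|\Phi_y|$ sum to $2^dJ$ over the tiling. Using (\ref{eqexact}), we find that
$$
\PP\big(\cC_\cK\cap\{D_y\text{ is bad for all }y\in Y\}\big)\le\PP(\cC_\emptyset)\exp\big\{2^d(1+2\eta)\Theta J-4\kappa\Theta|Y|\big\}.
$$

\step{Summation over barriers.}
By Lemma \ref{lembarrier}, these events cover $\cC_\cK$. The barriers lie in disjoint rectangles, so
$$
\frac{\PP(\cC_\cK)}{\PP(\cC_\emptyset)}\le e^{2^d(1+2\eta)\Theta J}\Big(\sum_{j\ge1}\big(132\,e^{-4\kappa\Theta}\big)^j\Big)^{J/2}.
$$
The series does not involve $L$ or $q$, and is at most $e^{-2\kappa\Theta}$ for large $b$. This proves the proposition. \qed

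\section{The failure of quasilocality}\label{secproofs}
We now fix the parameters. Let $\eps=\min\{1/10,\,2^{-d-3}\kappa\}$. Choose $v$ so small that Propositions \ref{proprelease} and \ref{propfrust} apply and that $\eta\le2^{-d-3}\kappa$. Then choose $b_0$ so large that, for $b\ge b_0$, both propositions hold, the values of $\omega^*$ form an admissible pair, and $\kappa\Theta\ge2^{d+3}$.

\subsection{Proof of Theorem \ref{thmjump}}
Let compliance mean that $M_x=\omega^*_x$. Fix $R\ge3$, and let $\rho$ and $e^\gamma\rho$ be the infimum and the supremum of $g_0(\omega^*_U\mid\omega)$ over $\omega\in\Omega_+^R$. Every configuration of the spins in $U$ has conditional probability bounded below, uniformly in the other spins. Hence $g_0$ is bounded below by a positive constant depending only on $d$, $\beta$ and $b$. In particular $\rho>0$.

Fix an odd $L\ge R+9$. Let $\Lambda$ be the cube of blocks $\{-L,\dots,3Lq-L-1\}^d$, a fundamental domain for the torus. We regard the $\cC_S$ also as events in $\Lambda$. For each $k\in\cK$, the blocks indexed by $3Lk+[-R,R]^d$ lie in $\Lambda$ and meet no $U_{k'}$ with $k'\ne k$.

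Let $k\in S\subset\cK$. Condition on all block sums in $\Lambda\setminus U_k$ and translate by $-3Lk$, which preserves $\omega^*$. This exhibits $\mu^+_\Lambda(\cC_{S\setminus\{k\}}\mid\cC_S)$ as an average of values $g_0(\omega^*_U\mid\omega)$ with $\omega\in\Omega_+^R$. Therefore
\begin{equation}\label{eqstep}
\rho\le\mu^+_\Lambda(\cC_{S\setminus\{k\}}\mid\cC_S)\le e^\gamma\rho.
\end{equation}
Remove the elements of $S$ one at a time, and then use (\ref{eqbc}) to pass to the torus. We obtain, for every $S\subset\cK$,
\begin{equation}\label{eqadd}
|S|\log\rho-C(Lqb)^{d-1}\le\log\frac{\PP(\cC_\emptyset)}{\PP(\cC_S)}\le|S|(\gamma+\log\rho)+C(Lqb)^{d-1}.
\end{equation}
Now let $q\to\infty$, with $b$ and $L$ fixed. The boundary terms are negligible compared with $J=q^d$. The first inequality in (\ref{eqadd}), applied to the set $S$ of Proposition \ref{proprelease}, gives
$$
\log\rho\le-2^d(1-2\eps)\Theta+2^{d+1}.
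$$
The second, applied to $S=\cK$ and combined with Proposition \ref{propfrust}, gives
$$
\gamma+\log\rho\ge-\big(2^d(1+2\eta)-\kappa\big)\Theta.
$$
Subtracting, we find that
\begin{equation}\label{eqgap}
\gamma\ge\big(\kappa-2^{d+1}(\eps+\eta)\big)\Theta-2^{d+1}\ge\kappa\Theta/4.
\end{equation}
This proves the theorem, with $c=\kappa I/4$. \qed

\subsection{Proof of Theorem \ref{thmmain}}
Let $\mu$ be a Gibbs measure for $(\beta,h)$. Suppose that a version $\pi(\cdot\mid\omega)$ of the conditional law of $\omega_U$ given $\omega_{U^c}$ under $T_b\mu$ is continuous at $\omega^*$.

Let $\omega\in\Omega_+^R$. Choose a cube of blocks $\Lambda$ that contains $[-R,R]^d$ and all $x$ with $\omega_x\ne b^d$. Let $\Lambda'$ be $\Lambda$ enlarged by one layer of blocks. The event that $M_x=\omega_x$ for all $x\in\Lambda'\setminus U$ has positive probability, and on it all spins adjacent to $\Lambda$ equal $+1$. By the Markov property of $\mu$, the kernel $\pi$ equals $g_h(\cdot\mid\omega)$ almost surely on this event. So $g_h(\cdot\mid\omega)$ is a value taken by $\pi$ at a configuration that agrees with $\omega^*$ on $[-R,R]^d\setminus U$. It follows that
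$$
\sup_{\omega\in\Omega_+^R}\ \max_s\big|g_h(s\mid\omega)-\pi(s\mid\omega^*)\big|\longrightarrow0\qquad\text{as }R\to\infty.
$$
The magnetic field acts on a block only through its sum. Writing $\Sigma(s)=\sum_{x\in U}s_x$, we thus have
$$
g_0(\omega^*_U\mid\omega)=\frac{e^{-h\Sigma(\omega^*_U)}g_h(\omega^*_U\mid\omega)}{\sum_se^{-h\Sigma(s)}g_h(s\mid\omega)}.
$$
Hence the supremum and the infimum in Theorem \ref{thmjump} have a common limit as $R\to\infty$. This limit is positive, since $g_0$ is bounded below. That contradicts Theorem \ref{thmjump}. \qed

\subsection{Proof of Theorem \ref{thmcoarse}}
Take $\delta=m^*v^2/2$, and let compliance mean that $f(M_x)=f(\omega^*_x)$. If $Q_x$ complies, then $X(Q_x)$ differs from $v_x+v^2$ by at most $v^2/4+O(b^{-d})$. So the two level sets in question form an admissible pair for large $b$.

Suppose that the law of $(f(M_x))$ is quasilocal. The conditional probability that the blocks of $U$ comply, given the other block variables, then has a continuous version. This version is almost surely bounded below by a positive constant, and every cylinder set has positive probability. So it is positive at $(f(\omega_x^*))_x$. By continuity there are $R\ge3$ and $\rho>0$ such that it lies in $[\rho,e\rho]$ whenever all blocks of $[-R,R]^d\setminus U$ comply.

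Since $\mu$ is translation invariant, (\ref{eqstep}) holds with $\gamma=1$ and with $\mu$ in place of $\mu^+_\Lambda$. The comparison (\ref{eqbc}) applies to $\mu$, so (\ref{eqadd}) and (\ref{eqgap}) follow as before. They give $1\ge\kappa\Theta/4\ge2^{d+1}$, a contradiction. \qed

\end{document}
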